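\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}
\begin{center}
{\Large Stable and Quasi-Optimal Fairing of Discrete Planar Curves\\ by Discrete Euler's Elasticae}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the non-convex problem of approximating a discrete planar curve with $N$ edges by an integrable discrete Euler's elastica in the $L^2$-distance. We construct an initial guess by linear least squares, in $O(N\log N)$ operations, whose error is at most a constant times the error of any elastica with bounded scaled curvature and force. The constant is independent of $N$ and of the input. If such an elastica fits better than the straight segments by a fixed factor, then the best approximation among \emph{all} discrete elasticae is unique, and the Gauss--Newton method converges to it from our guess at a rate independent of $N$. We also prove that the curvature of a discrete elastica is a Lipschitz function of its vertices in $L^2$, uniformly in $N$.
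\end{abstract}

\section{Introduction}
The approximation of a planar curve by an Euler's elastica was taken up by Brander et al.\ \cite{BGN} for use in hot-blade cutting. Graiff Zurita and Kajiwara \cite{GK}, and later the same authors with Suzuki \cite{GKS}, carried the method over to the integrable discrete elastica of Bobenko and Suris \cite{BS}. Smooth space curves were recently treated in \cite{BGI}. All these works compute an initial guess from second or third derivatives of the input, and then reduce the $L^2$-distance with a local optimizer. Stable recovery of the parameters is reported as an observation in \cite{GK}. In \cite{BGI} it is obtained for perturbations that are small in $H^3$, away from degenerate curves. As far as we know, these methods come with no bound for the $L^2$ error of the guess, and no proof that the optimizer reaches a global minimum.

In this work we give a fairing process for discrete planar curves that has both guarantees (Theorem \ref{thm:fair}), together with a stability estimate for perturbations that are small only in $L^2$ (Theorem \ref{thm:stab}). The estimates are uniform in the number of vertices and cover circles and nearly straight curves. A new initial guess is needed, because the earlier curvature regression can give a wrong force for inputs arbitrarily close to an elastica (Remark \ref{rem:old}).

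Our guess adapts the direct integral method for differential equations \cite{HJB}, whose statistical theory, with a subsequent Newton step, is developed in \cite{DK,DG}. The results of \cite{DK} are asymptotic, for an identifiable parameter and observed states. Here the tangent is not observed, the error is arbitrary, and identifiability is lost at straight lines. The last step of our proof uses the known relation between reach and nearest points \cite{Fed} and the geometric analysis of the Gauss--Newton method \cite{BV}.

\section{Euler's elastica}
We identify $\R^2$ with $\C$ and write $\ip{z}{w}=\operatorname{Re}(\bar zw)$. Integrating the pendulum equation once shows that a curve is an Euler's elastica exactly when its curvature is an affine function of position \cite{BGN}. For a constant speed parameterization on $[0,1]$ this reads
\begin{equation}\label{eq:smooth}
 \zeta''=i\,g(\zeta)\,\zeta',\qquad g(z)=\ip{a}{z}+\alpha ,
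\end{equation}
where $\alpha\in\R$, and $a\in\C$ is the force up to a rotation and a scale. The equation is linear in $(a,\alpha)$ and remains so after two integrations. We will fit the discrete analogue of this integrated equation.

\section{Discrete Euler's elastica}
Let $\zeta_n\in\C$ ($n=0,\dots,N$) have constant segment length $h$, total length $L=Nh$, turning angles $K_n\in(-\pi,\pi)$ and curvature $\kappa_n=(2/h)\tan(K_n/2)$. We call $\zeta$ a \emph{discrete elastica} if $\kappa_n$ is an affine function of $\zeta_n$ for $1\le n\le N-1$. This is the Euler--Lagrange equation of the energy $\sum\log(1+h^2\kappa_n^2/4)$ with fixed end edges \cite{BS}; see \cite[(3.14)]{GKS} and also \cite{HSS}. The elliptic function solutions used in \cite{GK} satisfy it \cite[Section 5]{GK}, and so do regular polygonal arcs and straight segments.

Put $\tau=1/N$, $t_n=n\tau$ and
\[
 Dx_n=\frac{x_{n+1}-x_n}{\tau},\quad D_cx_n=\frac{x_{n+1}-x_{n-1}}{2\tau},\quad
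 D^2x_n=\frac{x_{n+1}-2x_n+x_{n-1}}{\tau^2}.
\]
For a real number $k_n$, the equation $D^2\zeta_n=ik_nD_c\zeta_n$ is equivalent to
\begin{equation}\label{eq:cayley}
 D\zeta_n=\frac{1+i\tau k_n/2}{1-i\tau k_n/2}\,D\zeta_{n-1}.
\end{equation}
It says that two consecutive edges have equal length and that $k_n=L\kappa_n$. Hence the discrete elasticae are the solutions of
\begin{equation}\label{eq:E}
 D^2\zeta_n=i\,g(\zeta_n)\,D_c\zeta_n\quad(1\le n\le N-1),\qquad g(z)=\ip{a}{z}+\alpha .
\end{equation}
We count constant sequences as straight segments.

\subsection{Characteristic parameters and their stability}
For $p=(A,B,g)\in\C\times\C\times\R^3=\R^7$, let $Z(p)$ be the solution of \eqref{eq:E} with $\zeta_0=A$ and $D\zeta_0=B$. By \eqref{eq:cayley} it is a smooth function of $p$. Both $Z(p)$ and its Jacobian $J_p$ are computed in $O(N)$ arithmetic operations. For $\Lambda\ge1$ define
\[
 \E_\Lambda=\{Z(A,B,g):\ |g(A)|\le\Lambda,\ |a||B|\le\Lambda\}.
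\]
Thus $\Lambda$ bounds $L$ times the initial curvature, and $L^2$ times the slope of the curvature. Every discrete elastica lies in some $\E_\Lambda$. Orientation preserving similarities leave $\E_\Lambda$ invariant and act affinely on $p$. So a nonconstant $\zeta\in\E_\Lambda$ can be \emph{normalized}: $\zeta=Z(q)$ with $q=(0,1,g)$ and $|a|,|\alpha|\le\Lambda$.

For a sequence $x$ we use
\[
 \norm{x}^2=\tau\sum_n|x_n|^2,\qquad |x|_j=\max_{0\le l\le j}\norm{D^lx}_\infty,\qquad
 \rho(x)=\min_{A,B\in\C}\norm{x-A-Bt}.
\]
The seminorm $\rho$ is the distance to the straight segments. For a real affine function $f(z)=\ip{b}{z}+\beta$ and an increment $v=(A,B,f)$ of the parameters, put
\[
 |f|=|b|+|\beta|,\qquad \norm{v}_\zeta=|A|+|B|+\norm{f(\zeta)}_\infty .
\]
Throughout, $c$, $C$ and $N_0$ are positive constants that may change from line to line. They depend only on $\Lambda$, and on a bound $M$ if the hypothesis contains one. \emph{We always assume $N\ge N_0$.}

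\begin{theorem}\label{thm:stab}
Let $\zeta=Z(q)\in\E_\Lambda$ be normalized, with $\rho(\zeta)>0$. Let $\xi=Z(p)$, with $p\in\R^7$ arbitrary, satisfy $\norm{\xi-\zeta}\le c\rho(\zeta)$. Then $\xi\in\E_{\Lambda+1}$ and
\begin{equation}\label{eq:stab}
 \norm{p-q}_\zeta+|\xi-\zeta|_2+\max_n|\tilde\kappa_n-\kappa_n|+\rho(\zeta)\,|\tilde a-a|\le C\norm{\xi-\zeta},
\end{equation}
where $\tilde\kappa_n$ and $\tilde a$ are the curvature and the force of $\xi$.
\end{theorem}

No bound on the length, curvature or force of $\xi$ is assumed. This is what allows us to minimize over all discrete elasticae below.

\section{Fairing process}
\subsection{Outline}
Let $\gamma_0,\dots,\gamma_N\in\C$ be the input. Its segments need not have equal length. As in \cite{GK,GKS}, the problem is to minimize
\[
 \mathcal L(p)=\tfrac12\norm{Z(p)-\gamma}^2 .
\]
For $\varphi=(\varphi_1,\dots,\varphi_{N-1})$, let $S\varphi$ be the sequence with $(S\varphi)_0=(S\varphi)_1=0$ and $D^2S\varphi=\varphi$. For a curve $y$ and a real affine function $f$, put
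\[
 F_yf=S\bigl(i\,f(y)\,D_cy\bigr).
\]
This is linear in $f$, and \eqref{eq:E} is equivalent to $\rho(\zeta-F_\zeta g)=0$. We assign parameters $\hat p(y)$ to any curve $y$ in three steps.
\begin{enumerate}
\item Choose $\hat g$ to minimize $\rho(y-F_y\hat g)$.
\item Compute $\eta$ from $\eta_0=0$, $D\eta_0=1$ and $D^2\eta_n=i\hat g(y_n)D_c\eta_n$.
\item Choose $\hat A,\hat B\in\C$ to minimize $\norm{y-\hat A-\hat B\eta}$, and put $\hat p(y)=(\hat A,\hat B,\hat g)$.
\end{enumerate}
Steps 1 and 3 are linear least-squares problems with seven and four real unknowns, so the total cost is $O(N)$. If a minimizer is not unique, any one is taken.

We apply these steps to the moving averages
\begin{equation}\label{eq:avg}
 y^m_n=\frac1m\sum_{j=0}^{m-1}\gamma_{n+j}\quad(m=1,2,4,\dots;\ m\le N),\qquad \gamma_{N+j}:=\gamma_{N-j}.
\end{equation}
The \emph{initial guess} $\zeta^{(0)}=Z(p^{(0)})$ is the curve closest to $\gamma$ among the elasticae $Z(\hat p(y^m))$ and the least-squares straight segment. It costs $O(N\log N)$ operations and does not use $\Lambda$. From it we take Gauss--Newton steps, each of cost $O(N)$:
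\[
 p^{(j+1)}=p^{(j)}+\argmin_v\norm{\zeta^{(j)}+J_{p^{(j)}}v-\gamma},\qquad \zeta^{(j+1)}=Z(p^{(j+1)}).
\]

\begin{theorem}\label{thm:fair}
For every input $\gamma$ the following hold.
\begin{enumerate}
\item[(a)] $\norm{\zeta^{(0)}-\gamma}\le C\dist(\gamma,\E_\Lambda)$.
\item[(b)] Suppose that $\rho(\gamma)>0$ and that some $\zeta\in\E_\Lambda$ satisfies
\begin{equation}\label{eq:hyp}
 \norm{\zeta-\gamma}\le c\rho(\gamma).
\end{equation}
Then $\mathcal L$ has a unique global minimizer $p^*$ on $\R^7$, and $\zeta^*=Z(p^*)$ lies in $\E_{\Lambda+1}$. There is no other critical point with $\norm{Z(p)-\gamma}\le c\rho(\gamma)$. With $\delta_*=\norm{\zeta^*-\gamma}$ and $\theta=C\delta_*/\rho(\gamma)\le1/2$, we have for all $j\ge0$
\begin{equation}\label{eq:rate}
 \norm{\zeta^{(j)}-\zeta^*}\le C\theta^j\delta_*,\qquad
 \norm{\zeta^{(j)}-\gamma}^2\le(1+C\theta^{2j})\,\delta_*^2 .
\end{equation}
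\item[(c)] Given $\Lambda$ and $0<\varepsilon<1$, a discrete elastica within distance $(1+\varepsilon)\dist(\gamma,\E_\Lambda)$ of $\gamma$ can be computed in at most $C(N\log N+N\varepsilon^{-3})$ operations.
\end{enumerate}
\end{theorem}

\subsection{Remarks on the algorithm}
\begin{remark}\label{rem:exact}
If $y$ is a discrete elastica, the minimum in Step 1 is zero, so $y$ solves \eqref{eq:E} with $\hat g$. Then $y=y_0+(Dy_0)\eta$ and $Z(\hat p(y))=y$. The recovery is therefore exact for every $N\ge2$, whereas \cite{GK,GKS} use relations truncated at order $h^2$. Also, if $\norm{D\gamma}$ is at most $\Lambda$ times the length of the comparison elastica, the proof of (a) needs only $m=1$, and the guess costs $O(N)$. For an input with constant segment length, $\norm{D\gamma}$ is its length.
\end{remark}

\begin{remark}\label{rem:old}
The guess of \cite{BGN,GK,GKS} estimates the force by a least-squares regression of $\kappa_n$ on $\gamma_n$. An elastica with this force cannot satisfy (a) in general. Let $\zeta_1,\dots,\zeta_{N-1}$ be the vertices of a regular polygon with center $0$, edge $1/N$ and circumradius $R$, and let $\zeta_0=\zeta_{N-1}$, $\zeta_N=\zeta_1$. Then $a=0$, and as $N\to\infty$ we have $R\to1/(2\pi)$ and $\kappa\to2\pi$. Obtain $\gamma$ by rotating the first edge about $\zeta_1$ until $K_1=\pi/2$. Then $\gamma$ has constant segment length and $\norm{\gamma-\zeta}\le2N^{-3/2}$. Only $\kappa_1$ has changed, and it equals $2N$. The regression slope has modulus
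\[
 \frac{2(2N-\kappa)}{(N-1)R}\longrightarrow8\pi .
\]
By Theorem \ref{thm:stab}, every discrete elastica whose curvature has slope at least $1$ stays at a fixed positive distance from $\zeta$. Its error thus exceeds the optimal one by a factor of at least $cN^{3/2}$.
\end{remark}

\begin{remark}
We always have $\dist(\gamma,\E_\Lambda)\le\rho(\gamma)$, so \eqref{eq:hyp} asks only for a fixed gain over the straight segments. It cannot be replaced by smallness of the error relative to the length. Indeed, the zigzag $t_n+i(-1)^n\lambda$ is arbitrarily close to a segment for small $\lambda\neq0$, but it is itself a discrete elastica with $|a|=4N^2$. The factor $\rho(\zeta)$ in \eqref{eq:stab} is also of the right order. By \eqref{eq:rhok} and Lemma \ref{lem:forward} below, replacing $a$ by $a+i\lambda$ with $-1\le\lambda\le1$ moves $\zeta$ by at most $C|\lambda|\rho(\zeta)$.
\end{remark}

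\begin{remark}
Under \eqref{eq:hyp} we will also prove
\begin{equation}\label{eq:noise}
 \norm{\zeta^*-\zeta}\le4\norm{\Pi_\zeta(\gamma-\zeta)},
\end{equation}
where $\Pi_\zeta$ is the orthogonal projection onto the seven-dimensional range of the Jacobian at $\zeta$. If the coordinates of $\gamma-\zeta$ are independent and centered with variance $\sigma^2$, the mean of $\norm{\Pi_\zeta(\gamma-\zeta)}^2$ is $7\sigma^2/N$. On the event \eqref{eq:hyp} the faired curve then has root mean square error $O(\sigma/\sqrt N)$. By Theorem \ref{thm:stab}, so does its curvature when $\zeta$ is normalized.
\end{remark}

\begin{remark}
We do not optimize the dependence of the constants on $\Lambda$, and the use of Gronwall's inequality makes our bounds grow exponentially with it. Operations are counted in exact real arithmetic. No numerical experiments are reported.
\end{remark}

\section{Estimates along a discrete elastica}
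We begin with four elementary facts. Write $\norm{x}_1=\tau\sum|x_n|$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $j\le3$ and $\norm{D^{j+1}x}_\infty\le M|x|_j$, then $|x|_{j+1}\le C\norm{x}$.
\item[(ii)] If $\norm{D\varphi}_\infty\le M\norm{\varphi}_\infty$, then $\norm{\varphi}_\infty\le C\rho(S\varphi)$.
\item[(iii)] If $\varphi_n=(G_n-G_{n-1})/\tau+H_n$, then $\rho(S\varphi)\le C(\norm{G}_1+\norm{H}_1)$. In particular, $\rho(S(xD_ce))\le C|x|_1\norm{e}$.
\item[(iv)] If $|D^2r_n|\le M(|r_n|+|D_cr_n|)+H$ for $1\le n\le N-1$, then $|r|_2\le C(|r_0|+|Dr_0|+H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $l\le j$ and $1\le m\le N/5$. Take the $l$-th difference quotient of $x$ with step $m\tau$ and average it over $m$ consecutive base points. The result has modulus at most $C(N/m)^{l+1/2}\norm{x}$, and it is a weighted mean of $D^lx$ over at most $(l+1)m$ consecutive indices. Hence
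\[
 \norm{D^lx}_\infty\le C\frac mN\norm{D^{l+1}x}_\infty+C\Bigl(\frac Nm\Bigr)^{l+1/2}\norm{x}.
\]
Take $m/N$ comparable to a small constant and absorb the first term by the hypothesis.

(ii) Apply (i) with $j=2$ to $S\varphi-A-Bt$.

(iii) We have $D(S\varphi)_n=G_n-G_0+\tau\sum_{l=1}^nH_l$. Summing again bounds $S\varphi+G_0t$ by $\norm{G}_1+\norm{H}_1$. For $xD_ce$, take $G_n=x_{n+1}(e_n+e_{n+1})/2$ and $H_n=-Dx_n\,(e_n+e_{n+1})/2$.

(iv) This is the discrete Gronwall inequality for $(r_n,Dr_n)$. The implicit part of $D_cr_n$ is absorbed because $M\tau\le1$.
\end{proof}

In the rest of this section and in the next, $\zeta=Z(q)\in\E_\Lambda$ is normalized, $k_n=g(\zeta_n)$ for $0\le n\le N$, and $\rho=\rho(\zeta)$. From \eqref{eq:cayley} and \eqref{eq:E},
\[
 |D\zeta_n|=1,\qquad \tfrac12\le|D_c\zeta_n|\le1,\qquad |\zeta|_2+|k|_2+\rho\le C .
\]
The next lemma shows that affine functions satisfy an inverse inequality along $\zeta$, with a constant that stays bounded as $\zeta$ becomes straight.

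\begin{lemma}\label{lem:inverse}
Let $f(z)=\ip{b}{z}+\beta$ and $x=f(\zeta)$. Then
\begin{gather}
 |x|_4\le C\norm{x},\label{eq:inv}\\
 c\norm{x}_\infty\le\rho(F_\zeta f)\le C\norm{x}_\infty,\label{eq:coer}\\
 c\rho\le\norm{k}_\infty\le C\rho,\qquad\norm{\zeta-t}_\infty\le C\rho,\label{eq:rhok}\\
 \rho\,|b|\le C\norm{Dx}_\infty,\qquad \rho\,|f|\le C\norm{x}_\infty.\label{eq:coef}
\end{gather}
\end{lemma}
\begin{proof}
Put $T_n=D\zeta_n$ and $\omega_n=1+\tau^2k_n^2/4$. By \eqref{eq:cayley},
\[
 \omega_nD^2\zeta_n=\bigl(ik_n+\tfrac\tau2k_n^2\bigr)T_n,\qquad
 \omega_{n+1}D^2\zeta_{n+1}=\bigl(ik_{n+1}-\tfrac\tau2k_{n+1}^2\bigr)T_n .
\]
Subtract these and take the inner product with $b$. We have $Dk_n=\ip{a}{T_n}$, and every unit vector $T$ satisfies $\ip{a}{T}\ip{b}{iT}=\ip{a}{iT}\ip{b}{T}+\ip{b}{ia}$. Therefore
\begin{equation}\label{eq:third}
 D(\omega D^2x)_n=V_n\,Dx_n+\ip{b}{ia},\qquad V_n=\ip{a}{iT_n}-\tfrac12(k_n^2+k_{n+1}^2).
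\end{equation}
One more difference removes the constant $\ip{b}{ia}$. Since $\omega\ge1$ and $|\omega|_2+|V|_1\le C$, we get $\norm{D^4x}_\infty\le C|x|_3$. Now \eqref{eq:inv} follows from Lemma \ref{lem:basic}(i). As $N\ge N_0$, it also implies
\begin{equation}\label{eq:inner}
 \max_{1\le n\le N-1}|x_n|\ge\tfrac12\norm{x}_\infty .
\end{equation}

For $\varphi=ixD_c\zeta$ we thus have $\norm{\varphi}_\infty\ge\norm{x}_\infty/4$ and $\norm{D\varphi}_\infty\le C\norm{x}_\infty$. Lemma \ref{lem:basic}(ii) gives the lower bound in \eqref{eq:coer}. The upper bound holds because $\norm{S\varphi}_\infty\le\norm{\varphi}_\infty$. Taking $f=g$, for which $F_\zeta g=\zeta-t$, gives \eqref{eq:rhok}.

Finally, \eqref{eq:inv} applied to $x-x_0$ gives $\norm{D^2x}_\infty\le C\norm{Dx}_\infty$. Since $D_cx=\ip{b}{D_c\zeta}$ and $D^2x=k\ip{b}{iD_c\zeta}$,
\[
 \tfrac12|b||k_n|\le|k_n||D_cx_n|+|D^2x_n|\le C\norm{Dx}_\infty\qquad(1\le n\le N-1).
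\]
With \eqref{eq:inner} for $k$ and \eqref{eq:rhok}, this is the first part of \eqref{eq:coef}. The second follows from \eqref{eq:inv} and $\beta=x_0$.
\end{proof}

\begin{lemma}\label{lem:forward}
Let $v=(A,B,f)$ with $|B|\le1$ and $|f|\le1$, and let $\xi=Z(q+v)$. Then
\begin{equation}\label{eq:fwd}
 |\xi-\zeta|_2+\norm{(g+f)(\xi)-k}_\infty\le C\norm{v}_\zeta .
\end{equation}
If $\rho>0$, then also
\begin{equation}\label{eq:rem}
 \norm{\xi-\zeta-J_qv}\le C\norm{v}_\zeta^2/\rho ,
\end{equation}
and the hypothesis on $v$ holds whenever $\norm{v}_\zeta\le c\rho$.
\end{lemma}
\begin{proof}
Put $e=\xi-\zeta$ and $x=f(\zeta)$. Then $(g+f)(\xi)-k=x+\ip{a+b}{e}$, and
\[
 D^2e=i\bigl(x+\ip{a+b}{e}\bigr)D_c\xi+ikD_ce,\qquad |D_c\xi|\le2 .
\]
Lemma \ref{lem:basic}(iv) gives \eqref{eq:fwd}. The sequence $w=J_qv$ has the same initial data as $e$ and solves $D^2w=i(x+\ip{a}{w})D_c\zeta+ikD_cw$. So $r=e-w$ has zero initial data and
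\[
 D^2r=i\ip{a}{r}D_c\zeta+ikD_cr+i\ip{b}{e}D_c\zeta+i\bigl(x+\ip{a+b}{e}\bigr)D_ce .
\]
By \eqref{eq:coef} and \eqref{eq:fwd}, the last two terms are at most $C\norm{v}_\zeta^2/\rho$. Lemma \ref{lem:basic}(iv) gives \eqref{eq:rem}. The last assertion follows from \eqref{eq:coef}.
\end{proof}

\section{Recovery of the parameters}
In this section $\rho>0$.

\begin{proposition}\label{prop:guess}
Let $y$ be any curve with $\norm{Dy}\le M$ and $\delta:=\norm{y-\zeta}\le c\rho$. Then $\hat p(y)$ is unique, and $\norm{\hat p(y)-q}_\zeta\le C\delta$.
\end{proposition}
\begin{proof}
Put $e=y-\zeta$. For every affine $f$,
\[
 F_yf-F_\zeta f=S\bigl(i\ip{b}{e}D_cy\bigr)+S\bigl(if(\zeta)D_ce\bigr).
\]
Here $\norm{\ip{b}{e}D_cy}_1\le|b|\delta M$ by the Cauchy--Schwarz inequality. So Lemma \ref{lem:basic}(iii) gives
\begin{equation}\label{eq:pert}
 \rho(F_yf-F_\zeta f)\le C\delta|f| .
\end{equation}
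Together with \eqref{eq:coer} and \eqref{eq:coef}, this yields
\[
 \norm{f(\zeta)}_\infty\le C\rho(F_yf)+C\frac\delta\rho\norm{f(\zeta)}_\infty .
\]
For small $c$ the last term is absorbed, so $\norm{f(\zeta)}_\infty\le C\rho(F_yf)$. By \eqref{eq:coef}, Step 1 then has a unique solution.

Since $\rho(\zeta-F_\zeta g)=0$, \eqref{eq:pert} gives $\rho(y-F_yg)\le C\delta$. By minimality the same bound holds for $\hat g$. Hence $\rho(F_y(\hat g-g))\le C\delta$, and
\begin{equation}\label{eq:ghat}
 \norm{(\hat g-g)(\zeta)}_\infty\le C\delta,\qquad|\hat g-g|\le C\delta/\rho\le1 .
\end{equation}

It follows that $\norm{\hat g(y)-k}\le C\delta$. The turning angle $2\arctan(\tau k/2)$ is a $\tau$-Lipschitz function of $k$. So the unit vectors $D\eta_n$ and $D\zeta_n$ differ by at most $\norm{\hat g(y)-k}_1$, and $\norm{\eta-\zeta}_\infty\le C\delta$.

Step 3 has a unique solution since $\eta_0\ne\eta_1$, and
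\[
 \norm{\hat A+(\hat B-1)\eta}\le2\norm{y-\eta}\le C\delta .
\]
Apply \eqref{eq:inv} to the real and imaginary parts of $\hat A+(\hat B-1)\zeta$ to get
\[
 |\hat A|+|\hat B-1|\le C\norm{\hat A+(\hat B-1)\zeta}\le C\delta+C\delta|\hat B-1| .
\]
Absorbing the last term and recalling \eqref{eq:ghat} completes the proof.
\end{proof}

We want to take for $y$ an arbitrary elastica near $\zeta$. For this we must exclude a very long elastica that coils tightly around $\zeta$.

\begin{lemma}\label{lem:length}
Every discrete elastica $\xi$ with $\delta:=\norm{\xi-\zeta}\le c\rho$ has length $\ell\le C$.
\end{lemma}
\begin{proof}
Write the affine function of $\xi$ as $\tilde g(z)=\lambda\ip{\nu}{z}+\tilde\alpha$, with $\lambda\ge0$ and $|\nu|=1$. Define
\[
 u=\ip{\nu}{\zeta},\qquad e=\ip{\nu}{\xi-\zeta},\qquad w=\ip{i\nu}{\xi},\qquad x=\tilde g(\zeta)=\lambda u+\tilde\alpha,
\]
and put $\sigma=\norm{Du}_\infty$ and $X=\norm{x}_\infty$. By \eqref{eq:coef}, $\rho\le C\sigma$, so we may assume that $\delta/\sigma$ is as small as we like. By \eqref{eq:inv} and $u_0=0$,
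\begin{equation}\label{eq:ux}
 |u|_2\le C\sigma,\qquad\lambda\sigma=\norm{Dx}_\infty\le CX .
\end{equation}

We first bound $X$. The component of the equation of $\xi$ along $i\nu$ is
\begin{equation}\label{eq:w}
 D^2w=\tilde g(\xi)\ip{\nu}{D_c\xi}=xD_cu+xD_ce+\lambda eD_cu+\lambda eD_ce .
\end{equation}
The term that is quadratic in $e$ is an exact difference:
\[
 e_nD_ce_n=\frac{e_ne_{n+1}-e_{n-1}e_n}{2\tau}.
\]
Apply $\rho\circ S$ to \eqref{eq:w}. By Lemma \ref{lem:basic}(iii) and \eqref{eq:ux}, the last three terms contribute at most $C(X\delta+\lambda\sigma\delta+\lambda\delta^2)\le CX\delta$. Also $\rho(w)\le\rho(\xi)\le2\rho$. Thus $\varphi=xD_cu$ satisfies
\begin{equation}\label{eq:upper}
 \rho(S\varphi)\le2\rho+CX\delta .
\end{equation}

For a lower bound, look near an index where $|Du|=\sigma$. By \eqref{eq:ux} there are $1\le n_1<n_2\le N-1$, with $n_2-n_1\ge cN$, such that $Du_n$ has one sign and modulus at least $\sigma/2$ for $n_1-1\le n\le n_2$. Then $|x_{n_2}-x_{n_1}|\ge c\lambda\sigma$, so
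\[
 X\le|x_{n_1}|+\lambda\sigma\le C\max(|x_{n_1}|,|x_{n_2}|).
\]
As $|D_cu|\ge\sigma/2$ at both indices, $\norm{\varphi}_\infty\ge cX\sigma$. Moreover $\norm{D\varphi}_\infty\le CX\sigma$ by \eqref{eq:ux}. Lemma \ref{lem:basic}(ii) and \eqref{eq:upper} now give $X\sigma\le C\rho+CX\delta$. Since $\delta/\sigma$ is small, $X\le C\rho/\sigma\le C$. Consequently
\[
 \norm{\tilde g(\xi)}\le\norm{x}+\lambda\delta\le C .
\]

The turning angle of $\xi$ at $n$ is at most $\tau|\tilde g(\xi_n)|$ in modulus. By the Cauchy--Schwarz inequality there is a constant $c'>0$ such that the first $\lfloor c'N\rfloor$ edges make an angle at most $1$ with the first edge. Each of them advances by at least $\ell\tau/2$ in that direction, which forces $\norm{\xi}\ge c\ell$. But $\norm{\xi}\le\norm{\zeta}+\delta\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By Lemma \ref{lem:length}, $\norm{D\xi}=\ell\le C$, so Proposition \ref{prop:guess} applies to $y=\xi$. The affine function of $p$ gives zero residual in Step 1, and its initial data give zero residual in Step 3. By uniqueness $\hat p(\xi)=p$, hence
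\[
 \norm{p-q}_\zeta\le C\norm{\xi-\zeta}.
\]
The other terms in \eqref{eq:stab} are bounded by \eqref{eq:coef} and \eqref{eq:fwd}, using $\tilde\kappa_n=\tilde g(\xi_n)/\ell$ and $|\ell-1|\le\norm{p-q}_\zeta$. For small $c$ these bounds also give $|\tilde g(\xi_0)|\le\Lambda+1$ and $|\tilde a|\ell\le\Lambda+1$.
\end{proof}

\begin{corollary}\label{cor:tangent}
Let $\zeta=Z(q)\in\E_\Lambda$, not necessarily normalized, with $\rho(\zeta)>0$. Then $J_q$ has rank seven. If $\norm{J_qv}\le c\rho(\zeta)$, then
\begin{equation}\label{eq:T1}
 \norm{Z(q+v)-\zeta-J_qv}\le C\norm{J_qv}^2/\rho(\zeta).
\end{equation}
Every discrete elastica $\xi$ with $\norm{\xi-\zeta}\le c\rho(\zeta)$ satisfies
\begin{equation}\label{eq:T2}
 \dist(\xi-\zeta,\ran J_q)\le C\norm{\xi-\zeta}^2/\rho(\zeta).
\end{equation}
\end{corollary}
\begin{proof}
The statements are invariant under similarities, so we normalize $\zeta$. Applying Theorem \ref{thm:stab} to $q+sv$ and letting $s\to0$ gives $\norm{v}_\zeta\le C\norm{J_qv}$. By \eqref{eq:coef}, $\norm{\cdot}_\zeta$ is a norm, so the rank is seven. Now \eqref{eq:rem} gives \eqref{eq:T1}, and \eqref{eq:rem} with \eqref{eq:stab} gives \eqref{eq:T2}.
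\end{proof}

\section{Convergence of the fairing process}
We now prove Theorem \ref{thm:fair} and \eqref{eq:noise}. Write $\rho_\gamma=\rho(\gamma)$.

\subsection{The initial guess}
Fix any $\zeta\in\E_\Lambda$ and put $\delta=\norm{\gamma-\zeta}$. If $\delta\ge c\rho_\gamma$, the least-squares segment has error $\rho_\gamma\le\delta/c$. Otherwise $\rho(\zeta)\ge\rho_\gamma/2>0$. All steps of the construction commute with similarities, so we may normalize $\zeta$. Then $\delta\le2c\rho(\zeta)\le1/2$.

Let $m$ be the least power of two with $m\tau\ge\delta$. Then $m\le N$ and $(m-1)\tau\le2\delta$. Extend $\zeta$ by reflection as in \eqref{eq:avg}. Its increments have modulus $\tau$, and each shift of $\gamma-\zeta$ has norm at most $\sqrt2\,\delta$. Since $Dy^m_n=(\gamma_{n+m}-\gamma_n)/(m\tau)$,
\[
 \norm{y^m-\zeta}\le\sqrt2\,\bigl(\delta+(m-1)\tau\bigr)\le5\delta,\qquad
 \norm{Dy^m}\le1+\frac{(1+\sqrt2)\delta}{m\tau}\le4 .
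\]
Proposition \ref{prop:guess} and Lemma \ref{lem:forward} give $\norm{Z(\hat p(y^m))-\zeta}\le C\delta$. In both cases $\norm{\zeta^{(0)}-\gamma}\le C\delta$, and taking the infimum over $\zeta$ proves (a). If $\norm{D\gamma}\le\Lambda$, Proposition \ref{prop:guess} applies directly to $y^1=\gamma$, as stated in Remark \ref{rem:exact}.

\subsection{The global minimizer}
Assume \eqref{eq:hyp}. Let $U$ be the set of all discrete elasticae $\xi$ with $\norm{\xi-\gamma}\le c_1\rho_\gamma$. We fix $c_1$ small first, and then take the constant $c$ in \eqref{eq:hyp} much smaller. By Theorem \ref{thm:stab}, every $\xi\in U$ lies in $\E_{\Lambda+1}$, and the parameters of the elements of $U$ form a compact set. Also $\rho(\xi)\ge\rho_\gamma/2$. So Corollary \ref{cor:tangent}, with $\Lambda+1$, applies at every point of $U$. By Theorem \ref{thm:stab} at that point, its parameters are unique. We write $\Pi_\xi$ for the orthogonal projection onto the range of the Jacobian at $\xi$, and $(\cdot,\cdot)$ for the real inner product of $\norm{\cdot}$.

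By compactness, $\mathcal L$ has a global minimizer, and $\delta_*\le c\rho_\gamma$. Let $\xi\in U$ be any critical point, that is, $\Pi_\xi(\gamma-\xi)=0$. For $\xi'\in U$, \eqref{eq:T2} gives
\[
 |(\gamma-\xi,\xi'-\xi)|\le Cc_1\norm{\xi'-\xi}^2\le\tfrac14\norm{\xi'-\xi}^2 .
\]
Expanding the square, we obtain
\begin{equation}\label{eq:growth}
 \tfrac12\norm{\xi'-\xi}^2\le\norm{\xi'-\gamma}^2-\norm{\xi-\gamma}^2\le\tfrac32\norm{\xi'-\xi}^2 .
\end{equation}
Hence $U$ contains exactly one critical point, the global minimizer $\zeta^*$.

For \eqref{eq:noise}, put $e=\zeta^*-\zeta$. The inequality $\norm{\zeta^*-\gamma}\le\norm{\zeta-\gamma}$ and \eqref{eq:T2} give
\[
 \norm{e}^2\le2(\gamma-\zeta,e)\le2\norm{\Pi_\zeta(\gamma-\zeta)}\norm{e}+\tfrac12\norm{e}^2,
\]
which is the claim.

Next we analyze one Gauss--Newton step. By (a) for $\E_{\Lambda+1}$, we have $\norm{\zeta^{(0)}-\zeta^*}\le C_0\delta_*$. Let $\xi=Z(p)$ satisfy $0<d:=\norm{\xi-\zeta^*}\le C_0\delta_*$, so that $\xi\in U$. We claim that
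\begin{equation}\label{eq:angle}
 \norm{\Pi_\xi(\gamma-\zeta^*)}\le C\delta_*d/\rho_\gamma .
\end{equation}
Take any $w=J_pv$ with $\norm{w}=d$, and let $\xi'=Z(p+v)$. By \eqref{eq:T1},
\[
 \norm{\xi'-\xi-w}\le Cd^2/\rho_\gamma\le d,
\]
so $\norm{\xi'-\zeta^*}\le3d$. By \eqref{eq:T2} at $\zeta^*$, both $\xi'-\zeta^*$ and $\xi-\zeta^*$ are within $Cd^2/\rho_\gamma$ of $\ran J_{p^*}$. Hence so is $w$. Since $\gamma-\zeta^*$ is orthogonal to that range, $|(\gamma-\zeta^*,w)|\le C\delta_*d^2/\rho_\gamma$. This proves \eqref{eq:angle}.

The Gauss--Newton increment $v$ satisfies
\[
 w:=J_pv=\Pi_\xi(\gamma-\zeta^*)+\Pi_\xi(\zeta^*-\xi),
\]
so $\norm{w}\le2d$. The next iterate $\xi^+=Z(p+v)$ obeys
\[
 \xi^+-\zeta^*=(\xi^+-\xi-w)+\Pi_\xi(\gamma-\zeta^*)-(I-\Pi_\xi)(\zeta^*-\xi).
\]
We bound the three terms by \eqref{eq:T1}, \eqref{eq:angle} and \eqref{eq:T2}, respectively:
\[
 \norm{\xi^+-\zeta^*}\le C(d+\delta_*)\,d/\rho_\gamma\le\theta d .
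\]
If $d=0$ the increment vanishes. Induction gives the first inequality in \eqref{eq:rate}, and \eqref{eq:growth} gives the second. This proves (b).

\subsection{Arbitrary inputs}
For (c) we may assume $\rho_\gamma>0$. If $\dist(\gamma,\E_\Lambda)<c\rho_\gamma$, then by \eqref{eq:rate} it is enough to take $C\log(2/\varepsilon)$ Gauss--Newton steps. We give a second procedure for the case $\dist(\gamma,\E_\Lambda)\ge c\rho_\gamma$. The algorithm runs both and returns the best curve found, including $\zeta^{(0)}$.

Put $r(x)=\min_{A\in\C}\norm{x-A}$ and $s=\rho_\gamma/r(\gamma)\in(0,1]$. It suffices to compete with curves $\zeta\in\E_\Lambda$ such that $\norm{\zeta-\gamma}<\rho_\gamma$. Write such a curve as $\zeta=A+B\eta$, where $\eta=Z(0,1,g)$ is normalized. By \eqref{eq:inv}, $c\le r(\eta)\le\sqrt2$, and therefore $|B|\le Cr(\zeta)\le Cr(\gamma)$.

Moreover $\rho(\eta)\le Cs$. This is clear if $s\ge1/2$. If $s<1/2$, then $r(\zeta)\ge r(\gamma)/2$, so $|B|\ge cr(\gamma)$ and $\rho(\eta)\le2\rho_\gamma/|B|\le Cs$.

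With $k=g(\eta)$ we have $\alpha=k_0$ and $\operatorname{Re}a=Dk_0$. So \eqref{eq:inv} and \eqref{eq:rhok} give
\[
 |\alpha|+|\operatorname{Re}a|+\norm{\operatorname{Im}\eta}_\infty\le Cs,\qquad|\operatorname{Im}a|\le\Lambda .
\]
For $0<\varepsilon'\le1/3$, cover this range of $(\alpha,\operatorname{Re}a,\operatorname{Im}a)$ by a grid with spacings $(\varepsilon's,\varepsilon's,\varepsilon')$. It has at most $C(\varepsilon')^{-3}$ points. For each grid point $g'$, compute $\eta'=Z(0,1,g')$ and the curve $A'+B'\eta'$ closest to $\gamma$, at cost $O(N)$.

The grid point nearest to $g$ satisfies $|g'-g|\le1$ and $\norm{(g'-g)(\eta)}_\infty\le C\varepsilon's$. By \eqref{eq:fwd},
\[
 \norm{A+B\eta'-\zeta}\le C|B|\varepsilon's\le C\varepsilon'\rho_\gamma .
\]
The best candidate therefore has error at most
\[
 \dist(\gamma,\E_\Lambda)+C\varepsilon'\rho_\gamma\le(1+C\varepsilon')\dist(\gamma,\E_\Lambda).
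\]
Choosing $\varepsilon'$ to be a small constant multiple of $\varepsilon$ proves (c). \qed

\end{document}
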